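\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\STS}{\mathrm{STS}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{The spectrum of $1$-rotational Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mathcal{D}$ be a Steiner triple system on $v$ points. It is called $1$-rotational if some automorphism group fixes one point and acts regularly on the others. We determine all $v$ for which such a system exists. The work of Bonvicini, Buratti, Rinaldi and Traetta left undecided an infinite set of orders $v=(p^3-p)n+1$ with $p$ prime, for which the group must be insoluble. It is proved that all these orders occur, the group being the direct product of a cyclic group with $\SL_2(p)$ or $\SL_2(p).2$.
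\end{abstract}

\section{Introduction}\label{sec:1}

A \emph{Steiner triple system} of order $v$, or $\STS(v)$, is a $2$-$(v,3,1)$ design. Thus it has $v$ \emph{points} and a family of $3$-subsets, the \emph{blocks}, which cover each pair of points exactly once. A permutation group is \emph{quasi-semiregular} if it has a unique fixed point and all its other orbits are regular. An $\STS(v)$ is \emph{$1$-rotational under $G$} if $G$ is a quasi-semiregular automorphism group of order $v-1$.

An $\STS(v)$ exists precisely when $v\equiv1,3\pmod 6$. Peltesohn~\cite{P1939} showed that for each such $v\neq9$ there is one with a point-regular cyclic group. The corresponding question for $1$-rotational systems has a less uniform answer. By a result of Rosa~\cite{R1972}, it is necessary that $v\equiv1,3,9,19\pmod{24}$. In 1981, Phelps and Rosa~\cite{PR1981} proved that $G$ can be taken cyclic if and only if $v\equiv3,9\pmod{24}$. Buratti~\cite{B2001} raised the problem for arbitrary groups and solved it for abelian groups, which contribute the further orders $v\equiv1,19\pmod{72}$. Dicyclic groups were treated by Mishima~\cite{M2008}.

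The strongest earlier result that we know is due to Bonvicini, Buratti, Rinaldi and Traetta~\cite{BBRT2012}. They decided the existence of a $1$-rotational $\STS(v)$ except when both of the following hold:
\begin{itemize}
\item $v=(p^3-p)n+1\equiv1\pmod{96}$, where $p$ is a prime and $4\nmid n$;
\item the odd part of $v-1$ is square-free and has no prime divisor congruent to $1$ modulo $6$.
\end{itemize}
There are infinitely many such orders, the first being $24289$. No soluble group is available for any of them.

In this paper we construct a system for each of these orders. Together with the earlier work, this gives the whole spectrum.

\begin{theorem}\label{th:spectrum}
Let $v\geq3$. A $1$-rotational $\STS(v)$ exists if and only if $v\equiv1,3,9,19\pmod{24}$ and neither of the following holds, where $Q$ denotes a (possibly empty) product of distinct primes congruent to $5$ modulo $6$.
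\begin{enumerate}[\rm (a)]
\item $v=6Q+1$.
\item $v=2^a\cdot3Q+1$ with $a\geq5$, and $v-1$ cannot be written as $(p^3-p)n$ with $p$ a prime and $4\nmid n$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:spectrum} determines the orders; it does not list all the groups that can act. Its new part is supplied by the next result.

\begin{theorem}\label{th:SL2}
Let $p\geq17$ be a prime with $p\equiv5\pmod6$, let $\varepsilon\in\{1,2\}$, and let $m$ be a positive integer coprime to $6p$. Then there is an $\STS(\varepsilon m(p^3-p)+1)$ which is $1$-rotational under a group $(\SL_2(p).\varepsilon)\times\Z_m$.
\end{theorem}

Quasi-semiregular subgroups are also used by Lan, Liu and Yin~\cite[Lemma~2.7]{LLY2023}. They observe that, in a Steiner $t$-design, the block through an orbit of a quasi-semiregular subgroup of order $t$ is fixed by that subgroup, and they count the blocks so obtained. For $t=2$, counting fixed blocks recovers two known conditions: $G$ has only one involution, and it cannot have exactly one subgroup of order $3$ (Lemma~\ref{lm:fixed}). For the undecided orders, these conditions force $\SL_2(p)$ to be involved in $G$.

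We use double cosets to construct blocks. A Sylow $p$-subgroup $U$ of $\SL_2(p)$ is quasi-semiregular on the projective line. Hence every double coset $UgU$ outside the normalizer of $U$ is a full $p\times p$ grid. Three grids can be covered by means of a Latin square (Lemma~\ref{lm:three}), and a single grid can be covered around a subgroup of order $3$ (Lemma~\ref{lm:one}). Matching double cosets in threes is an idea from the theory of complete mappings, due to Hall and Paige~\cite{HP1955} and developed by Wilcox~\cite{W2009}. The main difficulty here is the normalizer of $U$, which in general cannot be covered on its own because of obstructions modulo $2$ and $3$. We cover most of it with Skolem-type sequences, as is done for cyclic groups in~\cite{PR1981}, and absorb the remainder into the grids.

\section{Preliminaries}\label{sec:2}

All groups are finite. We write $H.K$ for an extension of $H$ by $K$, and $\Z_m$ for the cyclic group of order $m$. For a subset $X$ of a group, put $X^{\pm}=X\cup X^{-1}$.

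The first lemma is known (see~\cite{BBRT2012,B2001}). We give the proof by fixed blocks.

\begin{lemma}\label{lm:fixed}
Suppose that an $\STS(v)$ with $v\geq3$ is $1$-rotational under $G$.
\begin{enumerate}[\rm (a)]
\item $G$ has exactly one involution.
\item If $3$ divides $|G|$, then $G$ has at least two subgroups of order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\infty$ be the fixed point and let $\beta$ be another point.

(a) Since $|G|=v-1$ is even, $G$ has a subgroup $H$ of order $2$. The block containing $\beta^H$ is fixed by $H$, so its third point is $\infty$. Only one block contains $\infty$ and $\beta$, and $G_\beta=1$. Hence $H$ is unique.

(b) There are $(v-1)(v-3)/6$ blocks missing $\infty$, and each has a stabilizer of order $1$ or $3$. Suppose that they form $f$ orbits of length $|G|$ and $e$ orbits of length $|G|/3$. Then $3f+e=(v-3)/2\equiv2\pmod3$, so $e\geq2$. Each of these $e$ orbits contains a block $\beta^R$, where $R$ is a subgroup of order $3$. Different orbits give different subgroups.
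\end{proof}

A \emph{triangle} in a group $G$ is a triple $(g_1,g_2,g_3)$ with $g_1g_2g_3=1$ whose \emph{support} $\{g_1,g_2,g_3\}^{\pm}$ has six elements. We call a subset $X$ of $G$
\begin{itemize}
\item \emph{triangulable} if $X^{\pm}$ is a disjoint union of supports of triangles;
\item \emph{decomposable} if $X^{\pm}$ is a disjoint union of supports of triangles and of sets $\{r,r^{-1}\}$ with $r$ of order $3$.
\end{itemize}
Both properties pass from $X$ and $Y$ to $X\cup Y$ when $X^{\pm}\cap Y^{\pm}=\emptyset$. The next two lemmas are standard in the method of differences.

\begin{lemma}\label{lm:difference}
Let $z$ be an involution of $G$. If $G\setminus\{1,z\}$ is decomposable, then there is an $\STS(|G|+1)$ which is $1$-rotational under $G$.
\end{lemma}

\begin{proof}
Fix a decomposition and take $G\cup\{\infty\}$ as the point set. The blocks are the sets
\[
\{\infty,x,zx\},\qquad \{x,rx,r^2x\},\qquad \{x,g_3x,g_2g_3x\},
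\]
where $x\in G$, and $\{r,r^{-1}\}$ and $(g_1,g_2,g_3)$ run over the parts of the decomposition. The blocks of the first kind cover the pairs $\{\infty,y\}$ and $\{y,zy\}$ once. Any other pair $\{y,gy\}$ lies in exactly one block, which comes from the part containing $g$. The group $G$ acts by right multiplication.
\end{proof}

\begin{lemma}\label{lm:lift}
Let $X$ be a triangulable subset of a group $K$, and let $M$ be cyclic of odd order. Then $XM$ is triangulable in $K\times M$.
\end{lemma}

\begin{proof}
Replace each triangle $(g_1,g_2,g_3)$ by the triangles $(g_1y,g_2y,g_3y^{-2})$ with $y\in M$.
\end{proof}

We need three combinatorial results. A \emph{sum triple} is a set $\{x,y,x+y\}$ of three distinct positive integers. The first result is Baker's theorem on extended Skolem sequences, written in terms of sum triples: if the symbol $i$ of a sequence of order $k$ occupies positions $j$ and $j+i$, take the triple $\{i,k+j,k+j+i\}$.

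\begin{lemma}[\cite{Baker1995}]\label{lm:skolem}
Let $0\leq k<e\leq3k+1$. Suppose that either $e-k$ is odd and $k\equiv0,1\pmod4$, or $e-k$ is even and $k\equiv2,3\pmod4$. Then $\{1,\ldots,3k+1\}\setminus\{e\}$ can be partitioned into sum triples. In particular, one may take $e=3k+1$ if $k\equiv0,1\pmod4$, and $e=3k$ if $k\equiv2,3\pmod4$.
\end{lemma}

The second is due to Preissmann and Mischler; see also~\cite{KP2012}.

\begin{lemma}[\cite{PM2009}]\label{lm:couples}
Let $p=2l+1$ be a prime and let $d_1,\ldots,d_l\in\F_p^*$. Then $\F_p^*$ can be partitioned into pairs $\{y_i,y_i'\}$ with $y_i-y_i'=d_i$ for $1\leq i\leq l$.
\end{lemma}

The third is the well-known $6n+5$ construction.

\begin{lemma}[{\cite[Chapter~1]{LR-book}}]\label{lm:pbd}
A set whose size is congruent to $5$ modulo $6$ has a family of subsets, one of size $5$ and the others of size $3$, covering each pair exactly once.
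\end{lemma}

We close this section with the earlier results on the spectrum that we shall use.

\begin{theorem}[\cite{BBRT2012,B2001,PR1981,R1972}]\label{th:known}
Let $v\geq3$.
\begin{enumerate}[\rm (a)]
\item If a $1$-rotational $\STS(v)$ exists, then $v\equiv1,3,9,19\pmod{24}$.
\item Conversely, one exists for each such $v$, except possibly when $v=2^a\cdot3Q+1$ with $a=1$ or $a\geq5$, and with $Q$ as in Theorem~\ref{th:spectrum}.
\end{enumerate}
\end{theorem}

\section{Proofs of Theorems~\ref{th:spectrum} and~\ref{th:SL2}}\label{sec:3}

The following notation is in force until Theorem~\ref{th:SL2} has been proved.

\begin{hypothesis}\label{hy:1}
Let $p$, $\varepsilon$ and $m$ be as in Theorem~\ref{th:SL2}, and put $L=\varepsilon(p-1)/2$. Choose $\theta\in\F_{p^2}^*$ of order $2L$, and set
\[
h=\begin{pmatrix}\theta&0\\0&\theta^{-1}\end{pmatrix},\qquad
w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
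u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}\quad(x\in\F_p).
\]
Let $S=\SL_2(p)$, $U=\{u(x):x\in\F_p\}$ and $K=\langle S,h\rangle$. Let $G=K\times M$, where $M=\langle c\rangle$ has order $m$.
\end{hypothesis}

The element $\theta^{\varepsilon}$ generates $\F_p^*$, and $h$ is a scalar multiple of $\mathrm{diag}(\theta^2,1)\in\mathrm{GL}_2(p)$. So $h$ normalizes $S$ and $|K:S|=\varepsilon$. Since $K\leq\SL_2(p^2)$ and $m$ is odd, $z=-I=h^L$ is the only involution of $G$.

Put
\[
B_i=h^iU,\qquad D_i=Uh^iwU,
\]
with subscripts read modulo $2L$. The sets $D_ic^j$ will be called \emph{cells}. The \emph{weight} of a cell is its image in the abelian group $G/S$. A cell $D_i$ is \emph{inner} if it lies in $S$, that is, if $\varepsilon\mid i$, and is \emph{outer} otherwise. Cells $X_1,\ldots,X_s$ are \emph{independent} if $X_1^{\pm},\ldots,X_s^{\pm}$ are pairwise disjoint.

\begin{lemma}\label{lm:cells}
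\begin{enumerate}[\rm (a)]
\item If $g$ lies in a cell $X$, then $(x,y)\mapsto u(-x)gu(y)$ is a bijection from $\F_p^2$ onto $X$.
\item $D_i^{-1}=D_{i+L}$ is disjoint from $D_i$. Moreover, $K\setminus\langle z\rangle U$ is the disjoint union of the sets $B_i^{\pm}$ with $0<i<L$ and the sets $D_i^{\pm}$ with $0\leq i<L$.
\item Let $X_1,X_2,X_3$ be cells whose weights have product $1$. For every $g_1\in X_1$ there are $g_2\in X_2$ and $g_3\in X_3$ with $g_1g_2g_3=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every matrix in $D_i$ has lower left entry $-\theta^{-i}$. So the $2L$ sets $D_i$ are disjoint from each other and from $\langle h\rangle U$.

The group $K$ acts on the projective line over $\F_p$. There $U$ is quasi-semiregular, and the stabilizer of its fixed point is $\langle h\rangle U$. Hence $U\cap U^g=1$ for $g\in D_i$, which gives (a). Part (b) follows from $(h^iw)^2=z$ and $|K|=2Lp+2Lp^2$.

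For (c) we may cancel the factors from $M$ and assume that $X_1=D_i$ and $X_2=D_j$. The lower left entry of $h^iw\,u(x)\,h^jw$ is $x\theta^{-i-j}$. As $x$ runs over $\F_p^*$, this product therefore visits every $D_l$ with $l\equiv i+j\pmod\varepsilon$, and $X_3^{-1}$ is one of these cells. So $g_1g_2g_3=1$ has a solution in $X_1\times X_2\times X_3$. Then $(u(-x)g_1u(y),\,u(-y)g_2,\,g_3u(x))$ is also a solution, and its first entry can be any element of $X_1$.
\end{proof}

By a \emph{$U$-class} we mean an orbit of $U$ acting on $G$ by conjugation. By Lemma~\ref{lm:cells}(a), a cell consists of $p$ such classes, each of size $p$, and the class of $u(-x)gu(y)$ is determined by $y-x$. For $0<i<L$, the coset $B_i$ is a single $U$-class, because
\[
u(-x)h^iu(x)=h^iu\bigl((1-\theta^{-2i})x\bigr)\quad\text{and}\quad\theta^{2i}\neq1.
\]
We shall often use the following observation.
\begin{itemize}
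\item[$(*)$] Suppose that $g_1g_2g_3=1$ and that the $U$-classes of the $g_i$ and their inverses are six distinct classes of size $p$. Then the $U$-conjugates of $(g_1,g_2,g_3)$ triangulate $g_1^U\cup g_2^U\cup g_3^U$.
\end{itemize}

\subsection{Construction methods}\label{sec:methods}

We show in turn how to cover three cells, one cell, two cells, and the cosets $B_i$.

\begin{lemma}\label{lm:three}
Let $X_1,X_2,X_3$ be independent cells whose weights have product $1$. Take any $g_i\in X_i$ with $g_1g_2g_3=1$. Then the triples
\[
\Delta(x,y,s)=\bigl(u(-x)g_1u(y),\ u(-y)g_2u(s),\ u(-s)g_3u(x)\bigr),\qquad x+3y=4s,
\]
triangulate $X_1\cup X_2\cup X_3$. Moreover, there are $U$-classes $X_i^{\circ}\subseteq X_i$ such that $\bigcup_i(X_i\setminus X_i^{\circ})$ is triangulable.
\end{lemma}

\begin{proof}
Each triple has product $1$. Any two of $x,y,s\in\F_p$ determine the third, so by Lemma~\ref{lm:cells}(a) every element of every $X_i$ occurs exactly once. For the last statement, delete the $p$ triangles $\Delta(x,x,x)$ and put $X_i^{\circ}=g_i^U$.
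\end{proof}

Let $E=D_i$ be an inner cell. Put $\alpha=\theta^i\in\F_p^*$ and $r=h^iw\,u(\alpha)$. The matrix $r$ has trace $-1$, so it has order $3$. Write $[x,y]=u(-x)ru(y)$ for the elements of $E$. Then
\begin{equation}\label{eq:cycle}
[x,y]\,[y,s]\,[s,x]=1\qquad\text{and}\qquad[0,0]\,[\alpha,\alpha]=z\,u(2\alpha).
\end{equation}

\begin{lemma}\label{lm:one}
With this notation, both $E$ and $E\cup\{z\,u(2\alpha)\}$ are decomposable.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lm:pbd} to $\F_p$, labelling the points so that the subset $W$ of size $5$ avoids $0$ and $\alpha$. For each subset $\{x,y,s\}$ of size $3$ in the family, take the triangles
\[
([x,y],[y,s],[s,x])\quad\text{and}\quad([y,x],[x,s],[s,y]).
\]
Next identify $W$ with $\Z_5$ by any bijection. For each solution $(x,y,s)\in W^3$ of $x+y+s=0$ in $\Z_5$ with $x,y,s$ not all equal, counted up to cyclic shifts, take the triangle $([x,y],[y,s],[s,x])$.

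No element of $E$ has been used twice. Every unused element has the form $[x,x]$, and so has order $3$. Thus $E$ is decomposable. The elements $[0,0]$ and $[\alpha,\alpha]$ are unused, and by~\eqref{eq:cycle} they form a triangle with $(z\,u(2\alpha))^{-1}$. This proves the second assertion.
\end{proof}

\begin{lemma}\label{lm:two}
Let $E$ and $F$ be independent cells in $K$, with $E$ inner. Then there is a $U$-class $F^{\circ}\subseteq F$ such that $E\cup(F\setminus F^{\circ})$ is triangulable.
\end{lemma}

\begin{proof}
Let $r\in E$ be as above, and let $E(\delta)$ be the $U$-class of $ru(\delta)$. By~\eqref{eq:cycle} and $(*)$,
\begin{equation}\label{eq:EEE}
E(\delta_1)\cup E(\delta_2)\cup E(\delta_3)\text{ is triangulable if the $\delta_i$ are distinct and have sum $0$.}
\end{equation}
Lemma~\ref{lm:cells}(c) gives $g,g'\in F$ with $rg^{-1}g'=1$. Let $F(y)$ be the $U$-class of $gu(y)$, and define $\kappa$ by $g'\in F(\kappa)$. The triple
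\[
\bigl(u(-x)ru(y),\ u(-y)g^{-1},\ g'u(x)\bigr)
\]
has product $1$, and its entries lie in $E(y-x)$, $F(y)^{-1}$ and $F(\kappa+x)$. Taking $x=y'-\kappa$ and using $(*)$, we find that
\begin{equation}\label{eq:EFF}
E(\kappa+y-y')\cup F(y)\cup F(y')\text{ is triangulable if }y\neq y'.
\end{equation}

Write $p=6k+5$. Lemma~\ref{lm:skolem} provides $k$ disjoint sum triples $\{x,y,x+y\}$ in $\{1,\ldots,3k+1\}$. The corresponding sets $\{x,y,-x-y\}$, together with $\{0,3k+2,-3k-2\}$, are $k+1$ disjoint $3$-subsets of $\F_p$ with sum $0$. After multiplying them by a non-zero scalar, we may assume that their union $J$ contains $\kappa$. The classes $E(\delta)$ with $\delta\in J$ are covered by~\eqref{eq:EEE}.

There are $(p-1)/2$ elements $\delta\notin J$, and $\delta-\kappa\neq0$ for each of them. By Lemma~\ref{lm:couples}, we can split $\F_p^*$ into pairs having these differences $\delta-\kappa$. Now~\eqref{eq:EFF} covers the rest of $E$ together with $F\setminus F(0)$.
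\end{proof}

\begin{lemma}\label{lm:cosets}
\begin{enumerate}[\rm (a)]
\item If $\{i,j,i+j\}\subseteq\{1,\ldots,L-1\}$ is a sum triple, then $B_i\cup B_j\cup B_{i+j}$ is triangulable.
\item If $0<i<L$, and $X\subseteq D_j$ and $Y\subseteq D_{i+j}$ are any $U$-classes, then $B_i\cup X\cup Y$ is triangulable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply $(*)$ to $(h^i,h^j,h^{-i-j})$. For (b), let $g\in X$. Since $h$ normalizes $U$, we have $D_{i+j}=B_igU$, so every element of $D_{i+j}$ is $U$-conjugate to an element of $B_ig$. Thus $bg\in Y$ for some $b\in B_i$. The cells $D_j$ and $D_{i+j}$ are independent, so $(*)$ applies to $(b,g,(bg)^{-1})$.
\end{proof}

\subsection{The decomposition}

We first cover $K$, leaving aside the subgroup $\langle z\rangle U$ and four cells.

\begin{lemma}\label{lm:K}
There are independent inner cells $E_0,E_1,E_2,E_3$ such that
\[
K\setminus\bigl(\langle z\rangle U\cup E_0^{\pm}\cup E_1^{\pm}\cup E_2^{\pm}\cup E_3^{\pm}\bigr)
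\]
is triangulable.
\end{lemma}

\begin{proof}
By Lemma~\ref{lm:cells}(b), we have to cover $B_1,\ldots,B_{L-1}$ and all but four inner cells among $D_0,\ldots,D_{L-1}$. Lemma~\ref{lm:three} applies to any three of these cells of which an even number are outer.

\smallskip
\emph{Case 1: $\varepsilon=1$.} All cells are inner, and $L=3k+2\geq8$. Lemmas~\ref{lm:skolem} and~\ref{lm:cosets}(a) cover all the cosets except one, say $B_i$. Apply Lemma~\ref{lm:two} to $F=D_0$ and to $F=D_i$, with two further cells in the role of $E$. The classes $D_0^{\circ}$ and $D_i^{\circ}$ which are left over are covered together with $B_i$ by Lemma~\ref{lm:cosets}(b). Reserve four of the unused cells. The number $L-8$ of other unused cells is divisible by $3$, and Lemma~\ref{lm:three} covers them.

\smallskip
\emph{Case 2: $\varepsilon=2$ and $p\equiv5\pmod{12}$.} Here $L-1=3k$ with $k\equiv1\pmod4$, so Lemmas~\ref{lm:skolem} and~\ref{lm:cosets}(a) cover all the cosets. Split the $(p-1)/2$ outer cells into pairs, add an inner cell to each pair, and apply Lemma~\ref{lm:three}. This leaves $(p-1)/4$ inner cells, of which we reserve four. The number $(p-17)/4$ of the others is a non-negative multiple of $3$, and Lemma~\ref{lm:three} covers them.

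\smallskip
\emph{Case 3: $\varepsilon=2$ and $p\equiv11\pmod{12}$.} Now $p\geq23$, and $L-3=3k+1$ with $k\equiv2\pmod4$. Lemma~\ref{lm:skolem} with $e=3k$ and Lemma~\ref{lm:cosets}(a) cover all the cosets except $B_{L-4}$, $B_{L-2}$ and $B_{L-1}$.

Apply the last statement of Lemma~\ref{lm:three} to $D_1,D_2,D_3$. Apply Lemma~\ref{lm:two} to each of $F=D_5,D_7,D_9$, with three further inner cells in the role of $E$. One class $D_j^{\circ}$ is left over for each $j\in\{1,2,3,5,7,9\}$. Since $(D_j^{\circ})^{-1}$ is a $U$-class in $D_{j+L}$, Lemma~\ref{lm:cosets}(b) shows that
\[
B_{L-4}\cup D_5^{\circ}\cup D_1^{\circ},\qquad
B_{L-2}\cup D_9^{\circ}\cup D_7^{\circ},\qquad
B_{L-1}\cup D_3^{\circ}\cup D_2^{\circ}
\]
are triangulable.

There remain $(p-11)/2$ outer cells and $(p-9)/2$ inner cells. The first number is even, so we can cover the outer cells in pairs as in Case~2. This leaves $(p-7)/4$ inner cells, of which we reserve four. The number $(p-23)/4$ of the others is a non-negative multiple of $3$, and Lemma~\ref{lm:three} covers them.
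\end{proof}

Let $C=\langle z\rangle\times U\times M$. Since $\gcd(m,2p)=1$, this group is cyclic of order $2N$, where $N=pm$. The reserved cells are used to absorb the elements of $C$ which sum triples leave over.

\begin{lemma}\label{lm:C}
Let $E_0,E_1,E_2,E_3$ be independent inner cells. Then
\[
(C\setminus\{1,z\})\cup(E_0\cup E_1\cup E_2\cup E_3)M
\]
is decomposable.
\end{lemma}

\begin{proof}
Let $\alpha$ be the element attached to $E_0$ in Lemma~\ref{lm:one}. Choose $\xi\in\F_p^*$ with $-4m\xi=2\alpha$, and put
\[
b=u(\xi)c^4,\qquad Y=(E_0\cup E_1\cup E_2\cup E_3)M\setminus E_0 .
\]
Then $b$ generates $U\times M$.

\smallskip
\emph{Step 1: $Y$ is decomposable.} Write $m=6l+1$ or $m=6l+5$. By Lemma~\ref{lm:skolem}, one of the sets $\{1,\ldots,3l\}$ and $\{1,\ldots,3l-1,3l+1\}$ splits into sum triples; call it $I$. Modulo $m$, the sets $I$ and $-I$ are disjoint. Their union contains every non-zero residue if $m=6l+1$. If $m=6l+5$, it misses exactly four non-zero residues, say $\pm d$ and $\pm f$.

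For each sum triple $\{x,y,x+y\}$ in the partition of $I$, apply Lemma~\ref{lm:three} to
\[
\bigl(E_0c^{x},\,E_0c^{y},\,(E_0c^{x+y})^{-1}\bigr)\quad\text{and}\quad
\bigl(E_0c^{-x},\,E_0c^{-y},\,(E_0c^{-x-y})^{-1}\bigr).
\]
As $\gcd(m,6)=1$, the triples
\[
\mathcal{T}_j=(E_1c^{4j},\,E_2c^{-j},\,E_3c^{-3j}),\qquad j\in\Z_m,
\]
partition the cells in $(E_1\cup E_2\cup E_3)M$. If $m=6l+1$, apply Lemma~\ref{lm:three} to every $\mathcal{T}_j$. If $m=6l+5$, apply it to every $\mathcal{T}_j$ with $j\neq0$, and to
\[
(E_0c^{d},\,E_0c^{-d},\,E_1)\quad\text{and}\quad(E_0c^{f},\,E_0c^{-f},\,E_2),
\]
and decompose $E_3$ by Lemma~\ref{lm:one}. In both cases every cell of $Y$ has been used once.

\smallskip
\emph{Step 2: $Y\cup\{b,zb^2,b^3\}$ is decomposable.} Let $w_1$ be the element of $E_1$ of the form $h^iw$, so that $w_1^2=z$. Put $g_1=w_1b^3\in E_1c^{12}$. By Lemma~\ref{lm:cells}(c), there is a triangle $(g_1,g_2,g_3)$ with entries in the cells of $\mathcal{T}_3$. Then
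\[
(g_1',g_2',g_3')=(b^{-3}g_1b^{-1},\ bg_2,\ g_3b^3)
\]
is a triangle with entries in the cells of $\mathcal{T}_{-1}$.

We can arrange that both triangles occur in the decomposition of Step~1. If $m>1$, then $3$ and $-1$ are distinct and non-zero modulo $m$, and we take each triangle as $\Delta(0,0,0)$ in the relevant application of Lemma~\ref{lm:three}. If $m=1$, then $b=u(\xi)$, and the two triangles are $\Delta(0,0,0)$ and $\Delta(3\xi,-\xi,0)$ in a single application.

Since $g_1g_1'=w_1^2b^2=zb^2$, we may replace these two triangles by
\[
\bigl(g_1,\,g_1',\,(zb^2)^{-1}\bigr),\qquad
\bigl(b,\,g_2,\,(g_2')^{-1}\bigr),\qquad
\bigl(g_3,\,b^3,\,(g_3')^{-1}\bigr).
\]
The new supports partition the union of the two old supports and $\{b,zb^2,b^3\}^{\pm}$, as required.

\smallskip
\emph{Step 3: the group $C$.} The element $\gamma=zb$ generates $C$, and
\[
C\setminus\{1,z\}=\{\gamma^i:1\leq i\leq N-1\}^{\pm}.
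\]
Put $e=N-4m=(p-4)m$. This is odd and satisfies $N/3<e\leq N-4$. We have
\begin{equation}\label{eq:left}
\gamma^{e}=z\,u(2\alpha),\qquad
\{\gamma^{N-1},\gamma^{N-2},\gamma^{N-3}\}^{\pm}=\{b,zb^2,b^3\}^{\pm}.
\end{equation}
By Lemma~\ref{lm:skolem}, the set of exponents in the third column of Table~\ref{tb:exponents} splits into $k$ sum triples. Each such triple $\{x,y,x+y\}$ gives the triangle $(\gamma^x,\gamma^y,\gamma^{-x-y})$.

\begin{table}[ht]
\centering
\caption{Sum triples for the cyclic group $C$.}\label{tb:exponents}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
$N\bmod12$ & $k$ & Exponents covered & Exponents left\\
\midrule
$1$ & $(N-1)/3\equiv0\pmod4$ & $\{1,\ldots,N-1\}$ & none\\
$5$ & $(N-5)/3\equiv0\pmod4$ & $\{1,\ldots,N-4\}\setminus\{e\}$ & $e$, $N-3$, $N-2$, $N-1$\\
$7$ & $(N-4)/3\equiv1\pmod4$ & $\{1,\ldots,N-4\}$ & $N-3$, $N-2$, $N-1$\\
$11$ & $(N-2)/3\equiv3\pmod4$ & $\{1,\ldots,N-1\}\setminus\{e\}$ & $e$\\
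\bottomrule
\end{tabular}
\end{table}

In view of~\eqref{eq:left}, Lemma~\ref{lm:one} decomposes $E_0$ with or without $\gamma^e$. Likewise, Steps~1 and~2 decompose $Y$ with or without the three elements $\gamma^{N-3},\gamma^{N-2},\gamma^{N-1}$. Choosing according to the last column of Table~\ref{tb:exponents} completes the decomposition.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{th:SL2}.}
Take $E_0,\ldots,E_3$ from Lemma~\ref{lm:K}. By Lemma~\ref{lm:lift}, the complement in $G$ of $C\cup(E_0\cup\cdots\cup E_3)^{\pm}M$ is triangulable. Together with Lemma~\ref{lm:C}, this shows that $G\setminus\{1,z\}$ is decomposable. Since $|G|=\varepsilon m(p^3-p)$, Lemma~\ref{lm:difference} gives the required system.\hfill$\square$

\medskip

\noindent\textit{Proof of Theorem~\ref{th:spectrum}.}
By Theorem~\ref{th:known}, we may assume that $v-1=2^a\cdot3Q$ with $a=1$ or $a\geq5$. We must show that a $1$-rotational $\STS(v)$ exists if and only if
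\begin{equation}\label{eq:form}
a\geq5\quad\text{and}\quad v-1=(p^3-p)n\ \text{ with $p$ prime and }4\nmid n.
\end{equation}

The necessity of~\eqref{eq:form} is due to~\cite{BBRT2012}; we include the short argument. Let the system be $1$-rotational under $G$, and let $O$ be the largest normal subgroup of $G$ of odd order. By Lemma~\ref{lm:fixed}(a), $G$ has a unique involution $z$, so its Sylow $2$-subgroups are cyclic or generalized quaternion.

Suppose that $G/O$ is a $2$-group. Then $|O|=3Q$, and $O$ has a normal subgroup of order $Q$ by Burnside's transfer theorem. Let $R\leq O$ have order $3$. For each prime $s$ dividing $Q$, the group $R$ normalizes a Sylow $s$-subgroup of $O$, and centralizes it because $3\nmid s-1$. Hence $R$ is central in $O$ and is the only subgroup of order $3$ in $G$. This contradicts Lemma~\ref{lm:fixed}(b).

Therefore $G$ has no normal $2$-complement. In particular its Sylow $2$-subgroups are not cyclic, so $a\geq5$ and $G/\langle z\rangle$ has dihedral Sylow $2$-subgroups. By the theorem of Gorenstein and Walter~\cite{GW1965}, $G/O\langle z\rangle$ is $\mathrm{A}_7$ or lies between $\mathrm{PSL}_2(q)$ and $\mathrm{P\Gamma L}_2(q)$ for some odd $q$. As the odd part of $|G|$ is square-free, this quotient is $\mathrm{PSL}_2(p)$ or $\mathrm{PGL}_2(p)$ with $p$ prime. Thus~\eqref{eq:form} holds with $n=|O|$ or $n=2|O|$.

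Conversely, assume~\eqref{eq:form}, and write $n=\varepsilon m$ with $\varepsilon\in\{1,2\}$ and $m$ odd. Then $16$ divides $p^3-p$, so $p\equiv\pm1\pmod8$. Hence $p$ divides $Q$, which gives $p\equiv5\pmod6$ and so $p\geq17$. Finally, $3pm$ divides the square-free integer $3Q$, so $\gcd(m,6p)=1$. Theorem~\ref{th:SL2} now provides a $1$-rotational $\STS(v)$.\hfill$\square$

\end{document}
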